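\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\id}{id}

\title{A note on symmetric splices and the surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hendricks, Stoffregen and Zemke proved that two families of splices with orientation-reversing symmetries have locally trivial involutive Floer homology. We give a simpler proof. A short argument with the ordinary surgery exact triangle replaces the involutive surgery formula, and the Kirby calculus is reduced to one handleslide.
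\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homology sphere with an orientation-reversing diffeomorphism has order at most two in the homology cobordism group $\Theta^3_\Z$, so such manifolds are a natural place to look for torsion. Manolescu's disproof of the triangulation conjecture \cite{Man16} shows that the Rokhlin invariant cannot detect an element of order two. One may ask whether finer invariants can, and splicing supplies many test cases.

Let $K_0\subset Y_0$ and $K_1\subset Y_1$ be oriented knots in integer homology spheres, with exteriors $X_0$ and $X_1$. By a \emph{splice} we mean an integer homology sphere $Z=X_0\cup_T X_1$ formed using any orientation-reversing identification of the boundary tori. Following \cite{HSZ26}, we call $Z$ a \emph{symmetric splice} if it has an orientation-reversing diffeomorphism $h$ and one of the following holds:
\begin{enumerate}[label=(Type-\arabic*),leftmargin=2cm]
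\item $(Y_1,K_1)=(-Y_0,-K_0)$, and $h$ exchanges $X_0$ and $X_1$.
\item $Y_0=Y_1=S^3$, and $h$ preserves each of $X_0$ and $X_1$.
\end{enumerate}

Hendricks and Manolescu \cite{HM17} equip the Heegaard Floer complex $\CF^-(Z)$ with a homotopy involution $\iota$. The local equivalence class of this pair is a homology cobordism invariant \cite{HMZ18}. In this note we reprove the following theorem of Hendricks, Stoffregen and Zemke.

\begin{thm}[{\cite[Theorem 1.1]{HSZ26}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every Type-1 symmetric splice $Z$, the iota-complex $(\CF^-(Z),\iota)$ is locally trivial.
\item The same is true of a Type-2 symmetric splice, provided that $\CFK^-(K_0)$ and $\CFK^-(K_1)$ are locally trivial in the non-involutive sense.
\end{enumerate}
\end{thm}

The strategy is that of \cite{HSZ26}: a definite cobordism relates $Z$ to $2$-surgery on a connected sum of knots. The difficulty in part (2) is that the hypothesis says nothing about $\iota$. It is resolved by the next statement, in which degrees are normalized so that $\HF^-(S^3)$ is generated in degree $0$.

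\begin{prop}\label{prop:key}
If $J\subset S^3$ is a knot with $d(S^3_1(J))=0$, then $\HF^-(S^3_2(J))$ contains an $\iota$-invariant non-torsion class of degree $-1/4$.
\end{prop}

This is known as a consequence of the involutive surgery formula of Hendricks, Hom, Stoffregen and Zemke \cite[Theorem 1.6(2) and Proposition 1.7]{HHSZ}. That formula, which is the product of a long analysis of holomorphic polygons, is the main input to the proof of part (2) in \cite{HSZ26}. Our main observation is that it is not needed. For a non-torsion class $x$ of degree $-1/4$, the ordinary exact triangle shows that $x+\iota x=v+\iota v$ for some \emph{torsion} class $v$. Then $x+v$ is invariant and non-torsion.

The topology also shortens. In \cite{HSZ26} the symmetric gluing matrices are classified using a theorem of McCullough, the Type-1 matrices are factored in $\mathit{SL}_2(\Z)$, and the resulting Kirby diagrams are simplified by repeated blow-ups. We avoid these steps by taking the two longitudes as a basis of $H_1(T)$. For Type-2 splices we quote the Gordon--Luecke theorem to recognize the meridians in this basis.

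\begin{rem}
The cobordism of Lemma~\ref{lem:cobordism}, up to orientation conventions, and the comparison with $\RP^3$ in the Type-1 case are due to \cite{HSZ26}; we only construct them more directly. The choice of basis and the surgery diagram of a splice are standard, and were used by Karakurt, Lidman and Tweedy \cite[Section 2]{KLT21} to bound $d$-invariants of splices. The interaction of conjugation with the cobordisms in a surgery triangle also underlies Lin's exact triangle in $\mathrm{Pin}(2)$-monopole Floer homology \cite{Lin17}. No result of \cite{HSZ26} or \cite{HHSZ} is used below.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:splices} contains the topology. Section~\ref{sec:floer} states the standard facts from Heegaard Floer theory that we use. Proposition~\ref{prop:key} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proofs}.

\section{Symmetric splices}\label{sec:splices}

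Let $Z=X_0\cup_T X_1$ be a splice, and let $\lambda_i$ generate the kernel of $H_1(T)\to H_1(X_i)$. By Mayer--Vietoris, $H_1(T)\cong H_1(X_0)\oplus H_1(X_1)$, so $\lambda_0,\lambda_1$ is a basis of $H_1(T)$. Filling $X_i$ along $\lambda_{1-i}$ therefore gives a homology sphere $Y_i'$. Let $K_i'\subset Y_i'$ be the core of the filling, oriented parallel to $\lambda_i$.

Choose the sign of $\lambda_1$ so that it is the oriented meridian of $K_0'$. Since $X_0$ and $X_1$ induce opposite orientations on $T$, the oriented meridian of $K_1'$ is then $\lambda_0$. Thus $Z$ is obtained from the exteriors of $K_0'$ and $K_1'$ by exchanging meridians and longitudes. Set
\[
(M,J)=(Y_0'\# Y_1',\,K_0'\# K_1'),
\]
and write $M_2(J)$ for $+2$-surgery on $J$.

\subsection{Type-1 symmetric splices}

\begin{lem}\label{lem:type1}
If $Z$ is of Type-1, there is an integer homology cobordism from $\RP^3$ to $M_2(J)$.
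\end{lem}

\begin{proof}
The map $h$ reverses the orientation of $Z$ and exchanges the sides of $T$, so it preserves the orientation of $T$. It also exchanges the two kernels. Hence $h_*\lambda_0=\epsilon\lambda_1$ and $h_*\lambda_1=-\epsilon\lambda_0$ for some sign $\epsilon$. After replacing $h$ by $h^{-1}$ if necessary, we have $\epsilon=-1$. The restriction $h\colon X_0\to X_1$ matches the filling slopes, so it extends to an orientation-reversing diffeomorphism $Y_0'\to Y_1'$ taking $K_0'$ to $-K_1'$. Therefore
\[
(M,J)\cong (Y_0',K_0')\#(-Y_0',-K_0').
\]

This pair is the boundary of $(B,a)\times[0,1]$, where $(B,a)$ is the complement in $(Y_0',K_0')$ of a small open ball centered on the knot. So $J$ bounds a disk in a homology $4$-ball. Removing a small ball centered on the disk leaves a concordance from the unknot to $J$, inside a homology cobordism from $S^3$ to $M$. Performing $+2$-surgery along the concordance gives the lemma.
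\end{proof}

\subsection{Type-2 symmetric splices}

\begin{lem}\label{lem:type2}
If $Z$ is of Type-2, then $(Y_i',K_i')\cong(S^3,\pm K_i)$ for $i=0,1$.
\end{lem}

\begin{proof}
If $K_i$ is the unknot, then $X_i$ is a solid torus, so $Y_i'=S^3$ and $K_i'$ is the unknot. Suppose that $K_i$ is nontrivial, with meridian $\mu$. By Gordon and Luecke \cite[Theorem 2]{GL89}, $\mu$ is the only slope along which $X_i$ fills to $S^3$, so $h$ preserves this slope. But $h$ reverses the orientation of $T$ and preserves both kernels, so $h_*=\pm\operatorname{diag}(1,-1)$ in the basis $\lambda_0,\lambda_1$. The only slopes it preserves are $\lambda_0$ and $\lambda_1$. Hence $\mu=\pm\lambda_{1-i}$.
\end{proof}

\begin{rem}
Some property of $S^3$ has to enter here. An orientation-reversing symmetry of the figure-eight exterior exchanges the slopes $+1$ and $-1$, so it does not preserve the meridian of the dual knot in $+1$-surgery. If the gluing is already known to exchange meridians and longitudes, Lemma~\ref{lem:type2} holds by definition.
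\end{rem}

\subsection{Kirby calculus}

A \emph{$(-2)$-cobordism} will mean a cobordism which consists of one $2$-handle, has a homology sphere at one of its ends, and has intersection form $(-2)$. The other end then has first homology $\Z/2$.

\begin{lem}\label{lem:cobordism}
For any splice $Z$, there is a $(-2)$-cobordism from $M_2(J)$ to $Z$.
\end{lem}

\begin{proof}
Write $S^3$ as a union of solid tori $N_0$ and $N_1$, whose cores form a Hopf link $H_0\cup H_1$ with linking number $1$. Let $L_i=H_i\# K_i'\subset N_i\# Y_i'$, so that $L_0\cup L_1$ is a link in $M$.

We first recall why $(0,0)$-surgery on this link is $Z$. The exterior of $L_i$ in $N_i\# Y_i'$ is the union of $X_i$ and $P\times S^1$, where $P$ is a pair of pants and the circle fibers are meridians. The surgery slope meets a fiber once, so the filling turns $P\times S^1$ into a collar of $\partial X_i$. Thus surgery turns $N_i\# Y_i'$ into $X_i$. The meridian of $N_i$ becomes that of $K_i'$, and the longitude of $N_i$, now null-homologous, becomes $\lambda_i$. Since the meridian of each solid torus is the longitude of the other, the result is $Z$.

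The trace of this surgery has intersection form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, of signature $0$. Slide $L_0$ over $L_1$, using a band which cuts the Seifert annulus of the Hopf link into a disk and avoids the connected sum regions. The new attaching circle is an unknot with $K_0'$ and $K_1'$ summed in, which is $J$. Its framing is $0+0+2\operatorname{lk}(L_0,L_1)=2$. Attach this handle first. It contributes $+1$ to the signature, so the remaining handle is a cobordism from $M_2(J)$ to $Z$ of signature $-1$. Its intersection form is $(-2)$ because $H_1(Z)=0$ and $|H_1(M_2(J))|=2$.
\end{proof}

\section{Heegaard Floer invariants}\label{sec:floer}

\subsection{Conjugation and cobordism maps}

Let $\F=\Z/2$, and let $Y$ be a rational homology sphere. Each summand of $\HF^-(Y)=\bigoplus_\frs\HF^-(Y,\frs)$ is graded by a coset of $\Z$ in $\Q$, and by $\Z$ itself if $Y$ is an integer homology sphere. It is the sum of a finite-dimensional torsion module and one copy of $\F[U]$, generated in degree $d(Y,\frs)$. Here $U$ has degree $-2$. For $S^3$ and $\RP^3$ there is no torsion, and the $d$-invariants are $0$ and $\pm1/4$ respectively \cite{OS03}.

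We also write $\iota$ for the map induced on $\HF^-(Y)$. It is Ozsv\'ath and Szab\'o's conjugation map, a degree-preserving $\F[U]$-linear involution which sends the summand of $\frs$ to that of $\bar\frs$ \cite[Section 2.2]{HM17}. It is necessarily the identity on $\HF^-(S^3)$ and $\HF^-(\RP^3)$.

In order to sum over $\Spin^c$ structures, we complete $\HF^-$ to a module over $\F[[U]]$, without changing notation. This affects neither the homogeneous classes nor the torsion submodule. A $\Spin^c$ cobordism $(W,\frt)$ between rational homology spheres $Y$ and $Y'$ induces an $\F[[U]]$-linear map
\[
F_{W,\frt}\colon \HF^-(Y,\frt|_Y)\to\HF^-(Y',\frt|_{Y'}),
\]
which we extend by zero to the other summands. We use three results of Ozsv\'ath and Szab\'o.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item\label{F:conj} We have $\iota\circ F_{W,\frt}=F_{W,\bar\frt}\circ\iota$ \cite[Theorem 3.6]{OS06}.
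\item\label{F:def} If $b_1(W)=b_2^+(W)=0$, then $F_{W,\frt}$ has degree $(c_1(\frt)^2+b_2(W))/4$, and it takes non-torsion classes in $\HF^-(Y,\frt|_Y)$ to non-torsion classes. See \cite[Theorem 7.1]{OS06} and \cite[proof of Theorem 9.6]{OS03}.
\item\label{F:tri} For a knot $J\subset S^3$, there is an exact sequence
\[
\cdots\to\HF^-(S^3)\to\HF^-(S^3_1(J))\xrightarrow{\,f\,}\HF^-(S^3_2(J))\xrightarrow{\,g\,}\HF^-(S^3)\to\cdots
\]
of period three. Each map is the sum, over all $\Spin^c$ structures, of the maps of a $2$-handle cobordism. For $f$ and $g$, the handle is attached along a meridian of $J$ with framing $-1$ and $0$ respectively. See \cite[Section 9]{OS04b} and \cite[Section 3]{OS03}, and \cite[Section 2]{MO} for the completed minus version.
\end{enumerate}

The cobordisms defining $f$ and $g$ are $(-2)$-cobordisms, by the signature count used in Lemma~\ref{lem:cobordism}. Indeed, stacking them on the traces of $+1$- and $+2$-surgery gives the forms $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$, both of signature $0$.

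On any $(-2)$-cobordism $W$ we have $H^2(W)\cong\Z$. For each $k\in\Z$ there is one $\Spin^c$ structure $\frt_k$ whose Chern class evaluates to $2k$ on a fixed generator of $H_2(W)$, and there are no others. By \ref{F:conj} and \ref{F:def}, the maps $F_k=F_{W,\frt_k}$ satisfy
\begin{equation}\label{eq:Fk}
\iota\circ F_k=F_{-k}\circ\iota\qquad\text{and}\qquad \deg F_k=\frac14-\frac{k^2}{2}.
\end{equation}

\begin{lem}\label{lem:F0}
Let $W$ be a $(-2)$-cobordism from $Y$ to a homology sphere. The two summands of $\HF^-(Y)$ are graded by $-1/4+\Z$ and $1/4+\Z$. The map $F_0$ commutes with $\iota$, and takes non-torsion classes of degree $-1/4$ to non-torsion classes of degree $0$.
\end{lem}

\begin{proof}
The maps $F_0$ and $F_1$ are nonzero, have degrees $1/4$ and $-1/4$, and have a $\Z$-graded target. So $\frt_0|_Y$ and $\frt_1|_Y$ are the two $\Spin^c$ structures on $Y$, and their summands are graded by $-1/4+\Z$ and $1/4+\Z$ respectively. The rest follows from \eqref{eq:Fk} and \ref{F:def}.
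\end{proof}

\subsection{Local triviality}

Let $Z$ be a homology sphere. A \emph{local map} between $(\CF^-(Z),\iota)$ and $(\F[U],\id)$ is a degree-preserving $\F[U]$-linear chain map which commutes with the involutions up to homotopy, and is an isomorphism on homology once $U$ is inverted. The iota-complex $(\CF^-(Z),\iota)$ is \emph{locally trivial} if there are local maps in both directions. The following criterion is standard.

\begin{lem}\label{lem:criterion}
If $Z\cong-Z$ and $\HF^-(Z)$ contains an invariant non-torsion class of degree $0$, then $(\CF^-(Z),\iota)$ is locally trivial.
\end{lem}

\begin{proof}
Represent the class by a cycle $c$ of degree $0$, and write $c+\iota c=\partial b$. Then $1\mapsto c$ is a local map from $(\F[U],\id)$, with homotopy $1\mapsto b$. Reversing orientation dualizes the iota-complex \cite[Section 4]{HM17}, \cite[Section 8]{HMZ18}. The dual map is therefore a local map from $(\CF^-(-Z),\iota)\simeq(\CF^-(Z),\iota)$ to $(\F[U],\id)$.
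\end{proof}

For a knot $K\subset S^3$, regard $\CFK^-(K)$ as a bigraded complex over $\F[\cU,\cV]$. It is \emph{locally trivial} if it has bigrading-preserving chain maps to and from $\F[\cU,\cV]$ which are isomorphisms on homology once $\cU\cV$ is inverted. This property is preserved by reversing $K$, which exchanges the variables. It is also preserved by connected sum, which gives the tensor product \cite[Theorem 7.1]{OS04a}.

By Ni and Wu \cite[Proposition 1.6]{NW15}, $d(S^3_1(K))=-2V_0(K)$. The right side is the largest degree of a $\cU\cV$-non-torsion class of Alexander grading zero in the homology of $\CFK^-(K)$. Maps as above preserve such classes, so
\begin{equation}\label{eq:d}
\CFK^-(K)\text{ locally trivial}\quad\Longrightarrow\quad d(S^3_1(K))=0.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write the maps in \ref{F:tri} as $f=\sum_k f_k$ and $g=\sum_k g_k$, indexed as in \eqref{eq:Fk}. Both sums commute with $\iota$. Since $d(S^3_1(J))=0$, we may apply $f_1$ to a non-torsion class of degree $0$. This gives a non-torsion class $x\in\HF^-(S^3_2(J))$ of degree $-1/4$.

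By Lemma~\ref{lem:F0}, $g_0(x)=1\in\HF^-(S^3)=\F[[U]]$. The other terms $g_k(x)$ have negative degree, so $g(x)$ is a unit. Hence $g$ is surjective, and by exactness $f$ is injective.

The classes $x$ and $\iota x$ are non-torsion and have the same degree. By Lemma~\ref{lem:F0} they lie in the same summand, which has rank one, so $x+\iota x$ is torsion. Moreover $g(x+\iota x)=0$, because $\iota$ is the identity on $\HF^-(S^3)$. By exactness,
\[
x+\iota x=f(w)
\]
for some $w\in\HF^-(S^3_1(J))$. Since $f$ is injective and $x+\iota x$ is torsion and invariant, $w$ is torsion and invariant. In particular, $f_{-k}(w)=\iota f_k(w)$.

Now $f_k(w)$ is supported in degrees $-1/4+\Z$ for odd $k$, and in degrees $1/4+\Z$ for even $k$. Keeping only the former, we obtain
\[
x+\iota x=\sum_{k\text{ odd}}f_k(w)=v+\iota v,\qquad\text{where}\quad v=\sum_{k>0\text{ odd}}f_k(w).
\]
Thus $x+v$ is invariant. The class $v$ is torsion because $w$ is, so the degree $-1/4$ component of $x+v$ is invariant and non-torsion.
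\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(M,J)$ be as in Section~\ref{sec:splices}. We claim that in both cases $\HF^-(M_2(J))$ contains an invariant non-torsion class of degree $-1/4$.

In case (1), let $C$ be the homology cobordism of Lemma~\ref{lem:type1}. The $\Spin^c$ structure $\frs$ on $\RP^3$ with $d(\RP^3,\frs)=-1/4$ is self-conjugate, and hence so is its unique extension $\frt$ over $C$. By \ref{F:conj} and \ref{F:def}, the map $F_{C,\frt}$ takes the generator of $\HF^-(\RP^3,\frs)$ to a class as claimed.

In case (2), Lemma~\ref{lem:type2} shows that $M=S^3$, and that $J$ is the connected sum of $K_0$ and $K_1$ for some choice of string orientations. So $\CFK^-(J)$ is locally trivial, and the claim follows from \eqref{eq:d} and Proposition~\ref{prop:key}.

Finally, apply the map $F_0$ of the cobordism in Lemma~\ref{lem:cobordism}. By Lemma~\ref{lem:F0}, this produces an invariant non-torsion class of degree $0$ in $\HF^-(Z)$. Since $Z\cong-Z$, Lemma~\ref{lem:criterion} shows that $(\CF^-(Z),\iota)$ is locally trivial.
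\end{proof}

\end{document}
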